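\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\calclayout
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\Zp}{\bZ_{(p)}}
\newcommand{\cB}{\mathcal B}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Ab}{{\mathcal Ab}}
\newcommand{\bd}{\partial}
\newcommand{\EG}{\underline{E}G}
\newcommand{\fF}{\mathfrak F}
\newcommand{\HF}{\mathbf H\mathfrak F}
\newcommand{\Fcd}{\operatorname{\mathfrak Fcd}}
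\newcommand{\Mcd}{\operatorname{cd}_{\mathfrak M}}
\newcommand{\Bcd}{\operatorname{\underline{cd}}}
\DeclareMathOperator{\Gcd}{Gcd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ten}{Ten}
\DeclareMathOperator{\Image}{Im}

\begin{document}

\title[Dress induction and the stable dimension]
{Dress induction and the stable dimension of \\ classifying spaces for proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We prove that the Mackey cohomological dimension of any discrete group is equal to its $\fF$-cohomological dimension. This establishes the stable forms of the conjectures of Kropholler--Mislin and Nucinkis, with no restriction on torsion. We also give applications to group extensions, and prove the original conjectures for a new class of groups with unbounded torsion.
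\end{abstract}

\maketitle

\section{Introduction}

The problem of bounding the dimension of the classifying space $\EG$ for proper actions of a discrete group $G$ goes back to Serre's work on groups of finite virtual cohomological dimension. It was taken up for groups which need not be virtually torsion-free by Kropholler and Mislin \cite{km}, L\"uck \cite{lueck} and Nucinkis \cite{nucinkis2}. The minimal dimension of a model for $\EG$ agrees, apart from low dimensions, with the Bredon cohomological dimension $\Bcd G$ (see \cite{lm}), and one would like to control this number by data which are easier to find.

There are two main conjectures: (i) the \emph{Kropholler--Mislin conjecture}, that $\Bcd G$ is finite whenever $G$ acts with finite stabilizers on some finite-dimensional contractible complex, and (ii) the stronger \emph{conjecture of Nucinkis}, that $\Bcd G$ is finite whenever the relative cohomological dimension $\Fcd G$ is finite (see Definition \ref{def:fcd}). Both are known if the lengths of chains of finite subgroups of $G$ are bounded \cite{km}, \cite{lueck}, \cite{nucinkis2}. Some groups with unbounded torsion are treated in \cite{gn}.

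Mart\'inez-P\'erez and Nucinkis \cite{mpn} introduced an intermediate invariant, the \emph{Mackey cohomological dimension} $\Mcd G$, which satisfies
$$\Fcd G\leq \Mcd G\leq \Bcd G.$$
B\'arcenas, Degrijse and Patchkoria \cite{bdp} showed that $\Mcd G$ is the minimal dimension of a \emph{stable} model for $\EG$, in the category of proper $G$-spectra. The stable forms of the two conjectures are therefore obtained by writing $\Mcd G$ in place of $\Bcd G$. The first inequality is an equality for virtually torsion-free groups \cite{mpn}, and Degrijse \cite{degrijse} extended this to groups with a bound on the lengths of chains of finite subgroups. St.~John-Green \cite{sjg2} identified $\Fcd G$ with the dimension defined by \emph{cohomological} Mackey functors. To our knowledge it has remained open whether $\Fcd G$ and $\Mcd G$ agree in general, or even whether finiteness of the first implies finiteness of the second. Our main result is (see Theorem \ref{main} and Corollary \ref{stable}):

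\begin{thma}
For every discrete group $G$ we have $\Mcd G=\Fcd G$. In particular, if $G$ acts with finite stabilizers on a contractible $G$-CW complex of dimension $d$, then $\EG$ has a stable model of dimension at most $d$.
\end{thma}

The method comes from the refinement of Dress induction due to Hambleton, Taylor and Williams \cite{htw}. They pass from a Green ring to the subring generated by $G$-sets by working at a prime $p$ with families closed under $p$-group extensions \cite[Theorem A]{htw}. They also show that a contraction which is only correct modulo a complete filtration can be repaired \cite[\S 6]{htw}. In Section \ref{three} we apply these two ideas to the cellular chain complex of $\EG$, in place of an Amitsur complex. The error term is not nilpotent, but its powers tend to zero $p$-adically on each orbit of cells. No induction over the finite subgroups is involved, and this is why their lengths play no part. In Section \ref{four} we pass from torsion coefficients to arbitrary coefficients without losing a dimension.

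In Section \ref{five} we obtain some formal properties of the stable dimension. Let $\Gcd G$ denote the Gorenstein cohomological dimension, and $\HF$ Kropholler's class of hierarchically decomposable groups \cite{kropholler}. We prove (see Theorem \ref{formal}):

\begin{thmb}
Let $G$ be a discrete group.
\begin{enumerate}
\item If $H$ has finite index in $G$, then $\Mcd H=\Mcd G$.
\item If $N$ is normal in $G$, then $\Mcd G\leq \Mcd N+\Mcd G/N$.
\item If $G\in\HF$, then $\Mcd G=\Gcd G$.
\end{enumerate}
\end{thmb}

For $\Fcd$, the inequality in part (ii) was proved under a restriction on the torsion in \cite{degrijse}, and under the assumption that $\Fcd G$ is finite in \cite{sjg1}. We use the main theorem of \cite{sjg1} in the proof. Part (iii) is the stable form, for groups in $\HF$, of the conjecture in \cite{bdt} that groups of finite Gorenstein dimension have a finite-dimensional $\EG$.

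We do not prove the original, unstable, conjectures in general. In Section \ref{six} we show that the usual bound on the finite subgroups can be replaced by a bound on their Frattini quotients. Let $\ell_\Phi(G)$ be the supremum of the lengths of chains of subgroups in $K/\Phi(K)$, as $K$ runs over the finite subgroups of $G$. We have (see Theorem \ref{unstable}):

\begin{thmc}
For every discrete group $G$ we have $\Bcd G\leq \Fcd G+\ell_\Phi(G)$. Hence the conjectures of Kropholler--Mislin and Nucinkis hold whenever $\ell_\Phi(G)$ is finite.
\end{thmc}

This applies, for example, if the finite subgroups are $p$-groups of bounded rank and arbitrarily large order. The closest earlier estimate is that of Mart\'inez-P\'erez \cite{mp}, where the correction term is the length of the finite subgroups themselves.

\section{Mackey functors for proper actions}\label{two}

We begin with the definitions, following \cite{mpn}. Throughout, $G$ is a discrete group and $d\geq 0$ is an integer. A $G$-set or $G$-CW complex is \emph{proper} if all of its stabilizers are finite. A model for $\EG$ is a proper $G$-CW complex $X$ such that $X^K$ is contractible for every finite subgroup $K$. It is unique up to $G$-homotopy equivalence.

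\subsection{The Burnside category}
The objects of the category $\cB$ are the proper $G$-sets. If $S$ is transitive, then $\cB(S,T)$ is the Grothendieck group of diagrams $S\leftarrow U\to T$ of $G$-maps in which $U$ has finitely many orbits. If $S$ has orbits $S_i$, we put $\cB(S,T)=\prod_i\cB(S_i,T)$. Composition is given by pullback. Note that the restriction of a morphism to one orbit of $S$ involves only finitely many orbits of $T$.

For $S$ transitive, taking the fibres of $U\to S\times T$ gives an isomorphism
\begin{equation}\label{decomp}
\cB(S,T)\cong\bigoplus_{(s,t)\in G\backslash(S\times T)}A(G_s\cap G_t),
\end{equation}
where $A(L)$ denotes the Burnside ring of a finite group $L$.

A \emph{Mackey functor} is an additive contravariant functor $\cM\colon\cB\to\Ab$ which takes disjoint unions to products. It is determined by its restriction to the orbits $G/H$, and Mackey functors form an abelian category, with kernels and cokernels computed on orbits. We write $\alpha^*=\cM(\alpha)$.

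For a prime $p$, let $\cB_{(p)}$ be the category with $\cB_{(p)}(S,T)=\prod_i\bigl(\cB(S_i,T)\otimes\Zp\bigr)$. A Mackey functor whose values are $\Zp$-modules extends to $\cB_{(p)}$.

\subsection{Marks}
The \emph{ghost category} $\tB$ has the same objects as $\cB$. A morphism $\alpha\in\tB(S,T)$ is a collection of homomorphisms
$$\alpha^K\colon\bZ[S^K]\to\bZ[T^K],$$
one for each finite subgroup $K$ of $G$, such that $\alpha^{gKg^{-1}}=g\alpha^Kg^{-1}$ for all $g\in G$. Equivalently, $\alpha$ consists of one $N_G(K)$-homomorphism for each conjugacy class of finite subgroups. Composition is defined separately for each $K$. We write $\alpha^K(t,s)$ for the coefficient of $t$ in $\alpha^K(s)$, and call these integers the \emph{marks} of $\alpha$. The category $\tB_{(p)}$ is defined in the same way with $\Zp$ coefficients.

A diagram $S\leftarrow U\to T$ gives a morphism in $\tB$, whose mark at $(K,s,t)$ is the number of $K$-fixed points of $U$ over $(s,t)$. Since fixed points commute with pullbacks, this defines an additive functor $\cB\to\tB$. Recall that $O^p(K)$ is the smallest normal subgroup of $p$-power index in $K$, and that $O^p(O^p(K))=O^p(K)$.

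\begin{lemma}\label{marks}
The functors $\cB\to\tB$ and $\cB_{(p)}\to\tB_{(p)}$ are faithful, and have the following properties.
\begin{enumerate}
\item If $S=G/H$ or $T=G/H$, then $|H|\cdot\tB(S,T)\subseteq\cB(S,T)$, and similarly after localization at $p$.
\item If $\alpha\in\cB_{(p)}(S,T)$, then $\alpha^K(t,s)\equiv\alpha^{O^p(K)}(t,s)\pmod p$ for all finite $K$, all $s\in S^K$ and all $t\in T^K$.
\item If $\alpha\in\tB_{(p)}(S,T)$ satisfies $\alpha^K(t,s)=\alpha^{O^p(K)}(t,s)$ for all such $K$, $s$ and $t$, then $\alpha\in\cB_{(p)}(S,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $S$ is transitive. Fix $s\in S$. Since $G_s$ has only finitely many subgroups, a morphism $\alpha\in\tB(S,T)$ has only finitely many non-zero marks $\alpha^K(t,s)$. For each $t$, the function $K\mapsto\alpha^K(t,s)$ is defined on the subgroups of $L=G_s\cap G_t$, and is invariant under conjugation in $L$. Hence $\tB(S,T)$ has a decomposition like \eqref{decomp}, with $A(L)$ replaced by the ring $\widetilde A(L)$ of all such functions, and our functor is the direct sum of the mark homomorphisms $A(L)\to\widetilde A(L)$.

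The statements are now classical facts about a finite group $L$ (see \cite[Chap.~1]{tomdieck}). The mark homomorphism is injective, and its cokernel is annihilated by $|L|$, which divides $|H|$ in the situation of (i). The congruence in (ii) follows by letting the $p$-group $K/O^p(K)$ act on the $O^p(K)$-fixed points of a finite $L$-set. Finally, Dress \cite{dress1} showed that $A(L)\otimes\Zp$ contains the characteristic function of the set of subgroups $K$ for which $O^p(K)$ lies in a given $L$-conjugacy class. The functions in (iii) are linear combinations of these.
\end{proof}

From now on we regard $\cB$ as a subcategory of $\tB$.

\subsection{Contractions and dimensions}
All chain complexes will be zero in negative degrees, unless they are explicitly augmented.

\begin{definition}
A chain complex $(C,\bd)$ in an additive category is \emph{contractible above $d$} if there are morphisms $h_n\colon C_n\to C_{n+1}$, for $n\geq d$, such that $\bd h_n+h_{n-1}\bd=1$ for all $n>d$.
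\end{definition}

This property is preserved by additive functors and by chain homotopy equivalences.

\begin{lemma}\label{contractible}
For a chain complex $C$ in an abelian category, the following are equivalent:
\begin{enumerate}
\item $C$ is contractible above $d$.
\item $H^n(\Hom(C,V))=0$ for all $n>d$ and all objects $V$.
\item $C$ is the direct sum of a contractible complex and a complex which is zero in degrees above $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the implication (ii) $\Rightarrow$ (iii) needs proof. Let $B_n\subseteq C_n$ denote the boundaries. For $n>d$, the projection $C_n\to C_n/B_n$ is a cocycle, and therefore factors through $\bd\colon C_n\to C_{n-1}$. This says that $\bd$ induces a split injection $C_n/B_n\to C_{n-1}$. Hence the subcomplex $\dots\to C_{d+2}\to C_{d+1}\to B_d$ is split exact, and $C_d=B_d\oplus D$ for some $D$. The subcomplex $D\to C_{d-1}\to\dots\to C_0$ is a complement.
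\end{proof}

Let $X$ be a proper $G$-CW complex, and let $X_n$ be the $G$-set of its $n$-cells. The cellular boundary maps are integral combinations of $G$-maps, so they make $X_\ast$ into a chain complex in $\cB$. The $K$-component of its image in $\tB$ is the cellular chain complex $C_\ast(X^K)$. For a Mackey functor $\cM$, the cohomology of the cochain complex $(\cM(X_\ast),\delta=\bd^*)$ is the Bredon cohomology $H^\ast_G(X;\cM)$. The same formula defines Bredon cohomology for any contravariant functor $\cM$ on the category of orbits $G/H$, $H$ finite, and $G$-maps. Such functors are called \emph{coefficient systems}.

\begin{definition}
The dimension $\Mcd G$ (respectively $\Bcd G$) is the supremum of the integers $n$ such that $H^n_G(\EG;\cM)\neq0$ for some Mackey functor (respectively coefficient system) $\cM$.
\end{definition}

By \cite{mpn}, $\Mcd G$ is also the projective dimension of the Burnside functor $G/H\mapsto A(H)$.

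\begin{definition}[\cite{nucinkis1}]\label{def:fcd}
A resolution of the trivial $\bZ G$-module $\bZ$ is \emph{$\fF$-split} if it splits over every finite subgroup of $G$. The dimension $\Fcd G$ is the shortest length of an $\fF$-split resolution by direct summands of modules $\bZ[S]$, with $S$ a proper $G$-set.
\end{definition}

Any two resolutions of this kind are chain homotopy equivalent, by the usual comparison argument, and $C_\ast(\EG)$ is one of them. By Lemma \ref{contractible}, we have $\Fcd G\leq d$ if and only if the $\bZ G$-complex $C_\ast(\EG)$ is contractible above $d$. Since a model for $\EG$ restricts to a model for each subgroup, $\Fcd$ does not increase on passing to subgroups.

\begin{lemma}\label{fixed}
Let $X$ be a model for $\EG$, and suppose that $\Fcd G\leq d$. Then $C_\ast(X^K)$ is contractible above $d$ as a complex of $\bZ N_G(K)$-modules, for every finite subgroup $K$.
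\end{lemma}

\begin{proof}
If $L\subseteq N_G(K)$ is finite, then $KL$ is finite and $(X^K)^L=X^{KL}$ is contractible. Thus $X^K$ is a model for $\underline EN_G(K)$, and $\Fcd N_G(K)\leq d$.
\end{proof}

We will also use the following result of Bouc, and of Kropholler and Wall.

\begin{theorem}[\cite{bouc}, \cite{kw}]\label{split}
If $H$ is a finite group and $Y$ is a finite-dimensional acyclic $H$-CW complex, then the augmented cellular chain complex of $Y$ is contractible over $\bZ H$.
\end{theorem}

\section{Pseudo-contractions}\label{three}

Let $X$ be a proper $G$-CW complex. In this section we assume that $X_\ast$ is contractible above $d$ in the ghost category, and deduce a vanishing theorem for Mackey functors with torsion values. The next definition is modelled on \cite[\S 6]{htw}.

\begin{definition}
A \emph{pseudo-contraction at $p$} of $X_\ast$ above $d$ is a collection of morphisms $\sigma_n\in\cB_{(p)}(X_n,X_{n+1})$, for $n\geq d$, such that all the marks of
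$$u_n:=1-\bd\sigma_n-\sigma_{n-1}\bd$$
are divisible by $p$, for every $n>d$.
\end{definition}

\begin{lemma}\label{lift}
If $X_\ast$ is contractible above $d$ in $\tB$, then it has a pseudo-contraction above $d$ at every prime $p$.
\end{lemma}

\begin{proof}
Let $\{h_n\}$ be a contraction in $\tB$. For a finite subgroup $K$, and cells $s\in X_n^K$ and $t\in X_{n+1}^K$, we define
$$\sigma_n^K(t,s):=h_n^{O^p(K)}(t,s).$$
These numbers are invariant under conjugation, and for given $K$ and $s$ only finitely many of them are non-zero. Hence they define a morphism of $\tB$, which lies in $\cB_{(p)}$ by Lemma \ref{marks} (iii). It follows that $u_n$ also lies in $\cB_{(p)}$.

If $Q=O^p(K)$, then $\sigma_n^Q=h_n^Q$ for all $n\geq d$, and so $u_n^Q=0$ for all $n>d$. By Lemma \ref{marks} (ii), all the marks of $u_n$ at $K$ are divisible by $p$.
\end{proof}

\begin{definition}
A Mackey functor $\cM$ is \emph{locally bounded} if the abelian group $\cM(G/H)$ has finite exponent for each finite subgroup $H$. The exponent is allowed to depend on $H$.
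\end{definition}

\begin{proposition}\label{torsion}
Suppose that $X_\ast$ has a pseudo-contraction above $d$ at every prime. Then $H^n_G(X;\cM)=0$ for all $n>d$ and all locally bounded Mackey functors $\cM$.
\end{proposition}

\begin{proof}
Each group $\cM(G/H)$ is the product of its finitely many non-zero primary components, so $\cM$ is a product over the primes $p$ of locally bounded Mackey functors whose values on orbits are $p$-groups. Cohomology commutes with products of coefficients, and we may assume that only one prime $p$ occurs.

Fix $n>d$ and write $u=u_n$. We have $u\bd=\bd-\bd\sigma_n\bd=\bd u_{n+1}$, so $u^*$ takes $n$-cocycles to $n$-cocycles. Moreover
\begin{equation}\label{homotopy}
z-u^*z=\delta(\sigma_{n-1}^*z)
\end{equation}
for every cocycle $z\in\cM(X_n)$.

Let $G/H\subseteq X_n$ be an orbit, and let $p^e$ be the highest power of $p$ dividing $|H|$. The marks of the $k$-fold composite $u^k$ are divisible by $p^k$. By Lemma \ref{marks} (i), the restriction of $u^k$ to this orbit lies in $p^{k-e}\,\cB_{(p)}(G/H,X_n)$ for $k\geq e$. Therefore, for any cochain $c\in\cM(X_n)$, the component of $(u^*)^kc$ at this orbit lies in $p^{k-e}\cM(G/H)$, which is zero for large $k$. It follows that the series
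$$z=c+u^*c+(u^*)^2c+\cdots$$
has only finitely many non-zero terms on each orbit, and defines a cochain.

The value of $u^*z$ or of $\delta z$ on any one orbit depends on only finitely many components of $z$. Hence $u^*$ and $\delta$ may be applied to the series term by term. If $c$ is a cocycle, we conclude that $z$ is a cocycle and that $z-u^*z=c$. By \eqref{homotopy}, $c$ is a coboundary.
\end{proof}

\begin{remark}
The number of terms needed in the series depends on the orbit, and is usually unbounded. The argument does not apply directly to a Mackey functor with values such as $\bZ$ or $\bZ/p^\infty$. These are handled in the next section.
\end{remark}

\section{The stable dimension}\label{four}

We first show that any Mackey functor can be approximated from the left by a functor on the ghost category. For each proper $G$-set $S$, the functors $\cB(-,S)\subseteq\tB(-,S)$ are Mackey functors, and on orbits each of them is the direct sum of the corresponding functors for the orbits of $S$. By the Yoneda lemma, $\Hom(\cB(-,S),\cM)=\cM(S)$. We define
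$$\cM^\sharp(S):=\Hom\bigl(\tB(-,S),\cM\bigr),$$
where $\Hom$ is taken in the category of Mackey functors. This is an additive contravariant functor on $\tB$, which takes disjoint unions to products. In particular it is a Mackey functor, and restriction to $\cB(-,S)$ gives a homomorphism $\varepsilon\colon\cM^\sharp\to\cM$ of Mackey functors.

\begin{lemma}\label{conductor}
The kernel and cokernel of $\varepsilon\colon\cM^\sharp\to\cM$ are locally bounded.
\end{lemma}

\begin{proof}
Let $S=G/H$, and let $\cQ=\tB(-,S)/\cB(-,S)$. By Lemma \ref{marks} (i), the Mackey functor $\cQ$ is annihilated by $|H|$. Hence the same is true for the two outer terms in the exact sequence
$$0\to\Hom(\cQ,\cM)\to\cM^\sharp(S)\xrightarrow{\ \varepsilon\ }\cM(S)\to\Ext^1(\cQ,\cM).\qedhere$$
\end{proof}

Here is the general form of our result. It reduces a question about all Mackey functors to a question about ordinary chain complexes of modules.

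\begin{theorem}\label{general}
Let $X$ be a proper $G$-CW complex. The following are equivalent:
\begin{enumerate}
\item The complex $X_\ast$ is contractible above $d$ in the Burnside category $\cB$.
\item For each finite subgroup $K$, the $\bZ N_G(K)$-complex $C_\ast(X^K)$ is contractible above $d$.
\item $H^n_G(X;\cM)=0$ for all $n>d$ and all Mackey functors $\cM$.
\end{enumerate}
\end{theorem}

\begin{proof}
We obtain (i) $\Rightarrow$ (ii) by taking marks. For (iii) $\Rightarrow$ (i), apply Lemma \ref{contractible} to the complex of Mackey functors $\cB(-,X_\ast)$, and use the Yoneda lemma.

Now assume (ii). By choosing a contraction for one subgroup in each conjugacy class, we see that $X_\ast$ is contractible above $d$ in $\tB$. Since $\cM^\sharp$ is an additive functor on $\tB$, it follows that $H^n_G(X;\cM^\sharp)=0$ for $n>d$. By Lemma \ref{lift}, Proposition \ref{torsion} and Lemma \ref{conductor}, the cohomology of $X$ with coefficients in $\ker\varepsilon$ or $\operatorname{coker}\varepsilon$ also vanishes for $n>d$. The exact sequences
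\begin{gather*}
H^n_G(X;\cM^\sharp)\to H^n_G(X;\Image\varepsilon)\to H^{n+1}_G(X;\ker\varepsilon),\\
H^n_G(X;\Image\varepsilon)\to H^n_G(X;\cM)\to H^n_G(X;\operatorname{coker}\varepsilon)
\end{gather*}
now give (iii).
\end{proof}

\begin{theorem}\label{main}
For every discrete group $G$ we have $\Mcd G=\Fcd G$.
\end{theorem}

\begin{proof}
Let $X$ be a model for $\EG$. Condition (iii) of Theorem \ref{general} says that $\Mcd G\leq d$. Condition (ii) for $K=1$ says that $\Fcd G\leq d$, and by Lemma \ref{fixed} this implies condition (ii) for all $K$.
\end{proof}

We can now complete the proof of Theorem A.

\begin{corollary}\label{stable}
The minimal dimension of a stable model for $\EG$ is $\Fcd G$. If there is a contractible proper $G$-CW complex $Y$ of dimension $d$, then $\EG$ has a stable model of dimension at most $d$.
\end{corollary}

\begin{proof}
The minimal dimension of a stable model is $\Mcd G$, by \cite{bdp}. By Theorem \ref{split}, the chain complex $C_\ast(Y)$ is an $\fF$-split resolution, so $\Fcd G\leq d$.
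\end{proof}

\begin{remark}
The bound is attained by $G=\bZ^d$. The corresponding equality for unstable models is false: Leary and Nucinkis \cite{ln} constructed virtually torsion-free groups for which $\Bcd G$ exceeds the virtual cohomological dimension, which is $\Fcd G$, by an arbitrarily large amount.
\end{remark}

\begin{example}[Assembly maps]
Suppose that $\Fcd G\leq d$. By condition (i) of Theorem \ref{general}, the Bredon \emph{homology} of $\EG$ with coefficients in any additive covariant functor on the orbits in $\cB$ also vanishes above $d$. The groups $K_q(RH)$, for a ring $R$, form such a functor under induction and restriction, as do the complex representation rings of the finite subgroups $H$. Hence the equivariant Atiyah--Hirzebruch spectral sequences for the $K$-homology of $\EG$, which is the domain of the assembly maps for the family of finite subgroups, have at most $d+1$ non-zero columns at $E^2$. To apply this it is enough to have a contractible proper $G$-CW complex of dimension $d$, with no information about its fixed sets.
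\end{example}

\section{Extensions and hierarchies}\label{five}

By Theorem \ref{main}, we may study the stable dimension by means of resolutions over the group ring. Recall that $\Gcd G$ is the Gorenstein projective dimension of the $\bZ G$-module $\bZ$. We need three known facts.

\medskip\noindent
\textbf{(G1)} If $\Fcd G$ is finite, then $\Fcd G=\Gcd G$ (St.~John-Green \cite{sjg1}).

\medskip\noindent
\textbf{(G2)} If $\Gcd G$ is finite, then it is the largest $n$ such that $H^n(G;F)\neq0$ for some free $\bZ G$-module $F$ (Holm \cite[Theorem 2.20]{holm}).

\medskip\noindent
\textbf{(G3)} If $H\subseteq G$, then $\Gcd H\leq\Gcd G$ (see \cite{bdt}).

\medskip
The first lemma is a version of Serre's coinduction argument. Since a short resolution need not come from a $G$-space, we use the simplicial method of Dold and Puppe \cite{dp} to apply a non-additive functor to it.

\begin{lemma}\label{serre}
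If $H$ has finite index in $G$, then $\Fcd G=\Fcd H$.
\end{lemma}

\begin{proof}
We may assume that $d=\Fcd H$ is finite. Let $m$ be the index, and let $\Delta$ be a proper $H$-set in which every finite subgroup of $H$ has a fixed point. The simplicial set $Y_n=\Delta^{n+1}$ realizes to a model for $\underline EH$. The coinduced $G$-set $\Map_H(G,\Delta)$ is proper, and by the double coset formula every finite subgroup of $G$ has a fixed point in it. Hence the simplicial $G$-set $\Map_H(G,Y_\bullet)$ realizes to a model for $\EG$.

Let $\Ten$ be the tensor induction functor from $\bZ H$-modules to $\bZ G$-modules. The underlying abelian group of $\Ten(V)$ is $V^{\otimes m}$, and there is a natural isomorphism $\Ten(\bZ[S])\cong\bZ[\Map_H(G,S)]$ for $H$-sets $S$.

The normalized chain complex of $\bZ[Y_\bullet]$ is homotopy equivalent to a $\bZ H$-complex $P$ which is zero above degree $d$. By the Dold--Kan correspondence, $\bZ[Y_\bullet]$ is simplicially homotopy equivalent to the simplicial module $V_\bullet$ with
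$$V_n=\bigoplus_{[n]\twoheadrightarrow[k]}P_k.$$
Any functor, applied in each degree, preserves simplicial homotopies. Therefore $C_\ast(\EG)$ is homotopy equivalent over $\bZ G$ to the normalized chain complex of $\Ten(V_\bullet)$. If $n>md$, then any $m$ order-preserving surjections $[n]\to[k_j]$, with all $k_j\leq d$, identify some common pair $i$, $i+1$. Hence all of $V_n^{\otimes m}$ is degenerate, and this normalized complex is zero above degree $md$. We have shown that $\Fcd G\leq md$.

By (G1) and (G2), both dimensions can now be read off from cohomology with free coefficients. Since the index is finite, the free $\bZ G$-modules are exactly the modules coinduced from free $\bZ H$-modules, and the result follows from Shapiro's lemma.
\end{proof}

\begin{lemma}\label{additivity}
Let $L\to\bZ$ be an $\fF$-split resolution of length $b$ over $\bZ G$. Suppose that each $L_j$ is a summand of a direct sum of modules $\bZ[G/\Gamma]$, for subgroups $\Gamma$ with $\Fcd\Gamma\leq a$. Then $\Fcd G\leq a+b$.
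\end{lemma}

\begin{proof}
Let $C=C_\ast(\EG)$, and let $V$ be a $\bZ G$-module. Consider the double complex $\Hom_G(C_i\otimes L_j,V)$. Each $C_i$ is a direct sum of modules $\bZ[G/H]$ with $H$ finite, so $C_i\otimes L\to C_i$ is a chain homotopy equivalence over $\bZ G$. Hence the total complex has the same cohomology as $\Hom_G(C,V)$. On the other hand, $\Hom_G(C\otimes L_j,V)$ is a summand of a product of complexes $\Hom_\Gamma(C,V)$, and these have no cohomology above degree $a$. It follows that $\Hom_G(C,V)$ has no cohomology above degree $a+b$, and we apply Lemma \ref{contractible}.
\end{proof}

The class $\HF$ is the smallest class which contains the finite groups, and contains $G$ whenever there is a finite-dimensional contractible $G$-CW complex with all of its stabilizers in the class. The induction in part (iii) below is of a familiar kind for these groups (compare \cite{kropholler}).

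\begin{theorem}\label{formal}
Let $G$ be a discrete group.
\begin{enumerate}
\item If $H$ has finite index in $G$, then $\Mcd H=\Mcd G$.
\item If $N$ is normal in $G$, then $\Mcd G\leq\Mcd N+\Mcd G/N$.
\item If $G\in\HF$, then $\Mcd G=\Gcd G$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{main} we may replace $\Mcd$ by $\Fcd$ throughout, and part (i) is Lemma \ref{serre}.

For part (ii), suppose that $a=\Fcd N$ and $b=\Fcd G/N$ are finite. Choose a resolution of length $b$ for $G/N$ as in Definition \ref{def:fcd}, and regard it as a complex of $\bZ G$-modules. It is $\fF$-split, since finite subgroups of $G$ have finite image in $G/N$. The stabilizers $\Gamma$ which occur contain $N$ with finite index, so $\Fcd\Gamma=a$, and Lemma \ref{additivity} applies.

For part (iii), it is enough by (G1) to show that the groups in $\HF$ have the following property: if $\Gcd G$ is finite, then $\Fcd G$ is finite. This holds for finite groups. Suppose that $Y$ is a contractible $G$-CW complex of dimension $b$ whose stabilizers have the property, and that $a=\Gcd G$ is finite. By (G3) and (G1), each stabilizer $\Gamma$ has $\Fcd\Gamma\leq a$. By Theorem \ref{split} we may apply Lemma \ref{additivity} to $L=C_\ast(Y)$, and conclude that $\Fcd G\leq a+b$.
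\end{proof}

\section{The unstable dimension}\label{six}

We now allow coefficient systems which have no transfer maps. The double complex below comes from the standard subdivision of the orbit category by chains of subgroups. The contraction of subgroup intervals by means of the Frattini subgroup is also classical (see \cite{kt}). As in Section \ref{three}, we use a complete filtration in order to avoid a bound on the lengths of the chains.

The \emph{length} of a chain $K_0<K_1<\dots<K_r$ is $r$. We write $\cM(K)$ for $\cM(G/K)$.

\begin{theorem}\label{unstable}
For every discrete group $G$ we have $\Bcd G\leq\Fcd G+\ell_\Phi(G)$.
\end{theorem}

\begin{proof}
Suppose that $d=\Fcd G$ and $\ell=\ell_\Phi(G)$ are finite. Let $X$ be a model for $\EG$, and let $\cM$ be a coefficient system. Define $D^{r,n}$ to be the group of $G$-equivariant functions $c$ which assign an element
$$c(K_0,\dots,K_r;x)\in\cM(K_0)$$
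to each chain $K_0<\dots<K_r$ of finite subgroups and each $n$-cell $x$ of $X^{K_r}$. This is a first quadrant double complex. One differential is the cellular coboundary in $x$. The other is the alternating sum of the operations which omit one $K_i$, where for $i=0$ we apply the restriction $\cM(K_1)\to\cM(K_0)$.

For a fixed cell $x$, the chains which occur are those in the poset of subgroups of $G_x$. Adjoining the largest element $G_x$ gives a $G_x$-equivariant homotopy equivalence between the corresponding cochain complex and $\cM(G_x)$, placed in degree zero. Hence the total complex $D$ has cohomology $H^\ast_G(X;\cM)$.

Let $F^m\subseteq D$ be the subcomplex of functions which vanish when $|K_r|<m$. Then $D$ is the inverse limit of the complexes $D/F^m$, under surjective maps. We claim that each $F^m/F^{m+1}$ has no cohomology above degree $d+\ell$. Granting this, the same is true for each $D/F^m$, and the maps in the inverse system $H^{d+\ell}(D/F^m)$ are surjective. The Milnor exact sequence then shows that $H^n(D)=0$ for $n>d+\ell$, as required.

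To prove the claim, we filter $F^m/F^{m+1}$ by the subcomplexes of functions which vanish when $|K_0|>j$, for $0\leq j\leq m$. Each quotient in this finite filtration is a product of complexes
\begin{equation}\label{piece}
\Hom_N\bigl(C_\ast(X^K),E(Q,K)\bigr),
\end{equation}
one for each conjugacy class of pairs $Q\subseteq K$ with $|Q|=j$ and $|K|=m$. Here $N=N_G(Q)\cap N_G(K)$, and $E(Q,K)$ is the complex of $\cM(Q)$-valued functions on the chains with $K_0=Q$ and $K_r=K$. If $Q=K$, it is concentrated in degree zero. If $Q\neq K$, it is the augmented cochain complex of the open interval $(Q,K)$ in the poset of subgroups, shifted up by two degrees.

Suppose first that $Q$ does not contain $\Phi(K)$. If $L$ is a proper subgroup of $K$, then so is $L\Phi(K)$. Therefore the inclusions
$$L\subseteq L\Phi(K)\supseteq Q\Phi(K)$$
give an $N$-equivariant contraction of the interval $(Q,K)$. In this case $E(Q,K)$ is contractible over $\bZ N$, and \eqref{piece} is acyclic.

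If $Q$ contains $\Phi(K)$, then every chain from $Q$ to $K$ has length at most $\ell$, so $E(Q,K)$ is zero above degree $\ell$. By Lemma \ref{fixed}, the complex $C_\ast(X^K)$ is contractible above $d$ over $\bZ N$. Hence \eqref{piece} has no cohomology above degree $d+\ell$, and the claim is proved.
\end{proof}

By \cite{lm}, there is a model for $\EG$ of dimension at most $\max\{3,\Bcd G\}$. The second statement of Theorem C is contained in the following:

\begin{corollary}\label{equivalent}
Suppose that $\ell_\Phi(G)$ is finite. Then the following are equivalent:
\begin{enumerate}
\item There is a finite-dimensional model for $\EG$.
\item There is a finite-dimensional contractible proper $G$-CW complex.
\item $\Fcd G$ is finite.
\item $G\in\HF$ and $\Gcd G$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (i) $\Rightarrow$ (ii) is immediate. By Theorem \ref{split} and (G1), condition (ii) implies (iii) and (iv). Theorems \ref{main} and \ref{formal} give (iv) $\Rightarrow$ (iii), and Theorem \ref{unstable} gives (iii) $\Rightarrow$ (i).
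\end{proof}

\begin{example}[Finite subgroups of prime power order]
If $K$ is a finite $p$-group, then $K/\Phi(K)$ is elementary abelian, and its longest chain of subgroups has length equal to the minimal number of generators of $K$. Suppose that every finite subgroup of $G$ has prime power order and is generated by $r$ elements. If there is a contractible proper $G$-CW complex of dimension $d$, then $\EG$ has a model of dimension at most $\max\{3,d+r\}$, however large the finite subgroups may be.
\end{example}

\begin{example}[Group extensions]
Let $N$ be normal in $G$, and suppose that $N$ and $G/N$ have finite-dimensional classifying spaces for proper actions. By Theorem \ref{formal}, there is always a finite-dimensional stable model for $\EG$. Suppose in addition that, for a fixed prime $p$, the finite subgroups of $N$ and $G/N$ are $p$-groups generated by $r$ and $s$ elements respectively. Then $\ell_\Phi(G)\leq r+s$, and we obtain
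$$\Bcd G\leq\Bcd N+\Bcd G/N+r+s.$$
\end{example}

\begin{remark}
Corollary \ref{equivalent} does not apply to a group containing elementary abelian subgroups of unbounded rank, or cyclic subgroups whose orders have arbitrarily many prime factors. For such groups, Theorem \ref{main} shows that a counterexample to either of the original conjectures could only be detected by coefficient systems which do not extend to Mackey functors.
\end{remark}

\end{document}
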